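\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\supp{\mathsf{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{Ex}{Example}

\title{Source components and modular flow reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{modular flow polynomial, reciprocity, totally cyclic orientations,
inclusion-exclusion, Tutte polynomial}


\begin{document}

\begin{abstract}
Breuer and Sanyal showed that the value at $-k$ of the modular flow polynomial
is, up to sign, the number of ways to choose a $\Z_k$-flow, contract its
support, and reorient what remains so that it is totally cyclic. We give a
short, self-contained proof that uses only inclusion-exclusion. It needs
neither polytopes nor deletion-contraction, and it has no case distinctions.
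The point is that the source components of orientations and the connected
components of subgraphs lead to the same recursion.
\end{abstract}

\maketitle

\section{Introduction}

A counting polynomial often continues to count something at negative integers.
For graphs the model is Stanley's theorem of 1973 \cite{Stanley}, which
expresses these values of the chromatic polynomial through acyclic
orientations. This note is about its counterpart for flows.

A \emph{$\Z_k$-flow} on an oriented graph $G=(V,E)$ is a map $f:E\to\Z_k$ whose
sum over the edges entering any vertex equals its sum over the edges leaving
that vertex. We write $\supp(f)$ for the set of edges on which $f$ does not
vanish. Tutte \cite{Tutte} showed that the number $\phi_G(k)$ of flows with
$\supp(f)=E$ is a polynomial in $k$. In 1977 Las Vergnas \cite{LV} found that
$|\phi_G(-1)|$ is the number of totally cyclic orientations, and in 2006 Beck
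and Zaslavsky \cite{BZ} asked for the meaning of $\phi_G(-k)$ in general.
Breuer and Sanyal \cite{BS} answered with their modular flow reciprocity
theorem. A different answer is due to Chen and Stanley \cite{CS}.

There are two proofs in \cite{BS}. The first slices a cube into lattice
polytopes. It relies on total unimodularity, on Ehrhart--Macdonald reciprocity,
and on a lemma of Greene and Zaslavsky \cite{GZ}. The second verifies a
deletion-contraction recursion, with five lemmas on how flows and orientations
pass to and from minors and with separate cases for loops and bridges. The
extension to cell complexes in \cite{BBGM} follows the first route, and the
extension to semialgebraic groups in \cite{HMY} follows the second. One can also
deduce the theorem from that of Las Vergnas by a convolution identity of the
kind studied by Kung \cite{Kung}. This moves the difficulty to the case $k=1$,
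where the customary proofs use deletion-contraction, hyperplane arrangements
\cite{GZ}, Ehrhart theory \cite{AB}, or activities of spanning trees
\cite{Bernardi}.

In Section~\ref{sec:flows} we prove the whole theorem, the case $k=1$ included,
by using the identity $(1-1)^n=0$ three times: for the zeros of a flow, for the
components of a subgraph, and for the source components of an orientation. The
first use is the classical subset expansion of $\phi_G$. The third is borrowed
from the enumeration of strongly connected digraphs, where it goes back to
Robinson \cite{Robinson}; see also \cite{dPD}. Gessel \cite{Gessel} and Lass
\cite{Lass} treat acyclic orientations and the chromatic polynomial by a related
inclusion-exclusion over sources. Our contribution is to put the second and
third counts side by side. On an arbitrary graph they give the same recursion,
and flow reciprocity then follows by exchanging two sums.
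Section~\ref{sec:tutte} records that the interpretation of the Tutte polynomial
in \cite{BS} can be read off from the same subset expansion.

\section{Modular flow reciprocity}
\label{sec:flows}

All graphs are finite and may have loops and parallel edges. Let $G=(V,E)$ be an
oriented graph. For $S\subseteq E$ let $c_G(S)$ be the number of connected
components of $(V,S)$, ignoring directions, and put
$\xi_G(S)=|S|-|V|+c_G(S)$. We abbreviate $c(G)=c_G(E)$ and $\xi(G)=\xi_G(E)$.
The \emph{contraction} $G_{/S}$ has the components of $(V,S)$ as its vertices
and $E\setminus S$ as its edges.

A \emph{reorientation} is a set $\sigma\subseteq E$ of edges to be reversed, so
every edge, even a loop, offers two choices. We call $\sigma$ \emph{totally
cyclic} if after the reversal every edge lies on a directed cycle. This says
that every edge can be traversed backwards along a directed path or,
equivalently, that every connected component is strongly connected. Let
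$\tau(G)$ be the number of totally cyclic reorientations.

\begin{dfn}
The \emph{modular flow polynomial} $\phi_G$ is the polynomial whose value at
each positive integer $k$ is the number of $\Z_k$-flows on $G$ with support $E$.
\end{dfn}

Its existence is part of Proposition~\ref{prop:subsets} below. Here is the
theorem to be proved.

\begin{thm}[Breuer--Sanyal \cite{BS}]\label{thm:main}
For every oriented graph $G$ and every positive integer $k$, the number of pairs
$(f,\sigma)$ consisting of a $\Z_k$-flow $f$ on $G$ and a totally cyclic
reorientation $\sigma$ of $G_{/\supp(f)}$ equals $(-1)^{\xi(G)}\phi_G(-k)$.
\end{thm}

\begin{Ex}
For any orientation of $K_4$ we have $\xi(K_4)=3$ and
$\phi_{K_4}(k)=(k-1)(k-2)(k-3)$. The support of a flow is empty, one of $4$
triangles, one of $3$ quadrilaterals, one of $6$ complements of an edge, or
everything. The respective contractions have $24$, $6$, $4$, $2$ and $1$ totally
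cyclic reorientations. The number of pairs is therefore
\[
24+(4\cdot 6+3\cdot 4)(k-1)+6\cdot 2\,(k-1)(k-2)+(k-1)(k-2)(k-3),
\]
which is $(k+1)(k+2)(k+3)$. \hfill$\Diamond$
\end{Ex}

We shall write both sides of the theorem as sums over subgraphs. For the flow
polynomial this is classical, and we recall the argument.

\begin{prop}\label{prop:subsets}
For $S\subseteq E$, exactly $k^{\xi_G(S)}$ of the $\Z_k$-flows on $G$ have their
support contained in $S$. Consequently
\begin{equation}\label{eq:phi}
\phi_G(k)=\sum_{S\subseteq E}(-1)^{|E\setminus S|}\,k^{\xi_G(S)}.
\end{equation}
\end{prop}

\begin{proof}
Take a maximal forest $T\subseteq S$. Each of the $\xi_G(S)$ edges of
$S\setminus T$ closes a cycle with $T$, and by sending flow around these cycles
we can prescribe any values on $S\setminus T$. These values determine the flow,
since a nonzero flow supported on a forest would violate conservation at a leaf
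of its support. Inclusion-exclusion now gives \eqref{eq:phi}.
\end{proof}

The next lemma is the theorem of Las Vergnas \cite{LV}, stated as a sum over
subgraphs. Its proof is the heart of the matter.

\begin{lem}\label{lem:key}
Every oriented graph $H=(W,A)$ satisfies
\[
(-1)^{c(H)}\,\tau(H)=\sum_{S\subseteq A}(-1)^{c_H(S)}.
\]
\end{lem}

\begin{proof}
Call the left side $a(H)$ and the right side $b(H)$. Both are $1$ if
$W=\emptyset$, so let $W\neq\emptyset$. For $U\subseteq W$ let $H_U$ be the
subgraph induced on $U$, and let $m(U)$ be the number of edges with no end in
$U$. We claim that
\begin{equation}\label{eq:rec}
\sum_{U\subseteq W}2^{m(U)}\,a(H_U)\;=\;0\;=\;
\sum_{U\subseteq W}2^{m(U)}\,b(H_U).
\end{equation}
The terms with $U=W$ are $a(H)$ and $b(H)$, and all other terms agree by
induction on $|W|$. So the claim proves the lemma.

\emph{Subgraphs.} Choose $S\subseteq A$ and mark any set of components of
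$(W,S)$, with a factor $-1$ for each mark. There is at least one component, so
for each $S$ the signs sum to zero. Now fix instead the union $U$ of the marked
components. Then $S$ is arbitrary on $H_U$, omits every edge between $U$ and
$W\setminus U$, and is arbitrary on the other $m(U)$ edges. All of its
components inside $U$ are marked. Hence $U$ contributes $2^{m(U)}b(H_U)$.

\emph{Orientations.} Choose a reorientation of $H$ and mark any set of its
\emph{source components}, the strong components that no edge enters from
outside, with a factor $-1$ for each mark. Reachability partially orders the
strong components, so there is at least one source component, and for each
reorientation the signs sum to zero. Again fix the union $U$ of the marked
components. No edge joins two different source components. Thus $U$ is a union
of source components exactly when no edge enters $U$ and every connected
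component of $H_U$ is strongly connected, and these $c(H_U)$ components are then
the marked ones. In other words, the reorientation is totally cyclic on $H_U$,
directs every edge between $U$ and $W\setminus U$ away from $U$, and is
arbitrary on the other $m(U)$ edges. Hence $U$ contributes $2^{m(U)}a(H_U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a flow with support $F$. The edge sets of $G_{/F}$ are the sets
$S\setminus F$ with $F\subseteq S\subseteq E$, and contracting $F$ in $(V,S)$
does not change the number of components. By Lemma~\ref{lem:key} and
Proposition~\ref{prop:subsets}, the number of pairs $(f,\sigma)$ is
\[
\sum_f\tau(G_{/\supp(f)})
=\sum_f\ \sum_{S\supseteq\supp(f)}(-1)^{c(G)-c_G(S)}
=\sum_{S\subseteq E}(-1)^{c(G)-c_G(S)}\,k^{\xi_G(S)}.
\]
Since $c(G)-c_G(S)=\xi(G)-\xi_G(S)-|E\setminus S|$, the last sum equals
$(-1)^{\xi(G)}\phi_G(-k)$ by \eqref{eq:phi}.
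\end{proof}

The proof applies unchanged when $\Z_k$ is replaced by any abelian group of
order $k$.

\begin{Ex}[continued]
On the complete graphs with $0,1,2,3$ vertices, $a$ and $b$ both take the values
$1,-1,0,-2$. For $K_4$ the recursion \eqref{eq:rec} gives the common value
\[
-\bigl(2^6\cdot 1+4\cdot 2^3\cdot(-1)+6\cdot 2\cdot 0+4\cdot(-2)\bigr)=-24.
\]
Indeed $\tau(K_4)=24$, while $K_4$ has $38$, $19$, $6$ and $1$ spanning
subgraphs with one, two, three and four components, and $-38+19-6+1=-24$.
\hfill$\Diamond$
\end{Ex}

\section{Positive evaluations of the Tutte polynomial}
\label{sec:tutte}

Breuer and Sanyal combine Theorem~\ref{thm:main} with its analogue for tensions
to interpret the Tutte polynomial
\[
t_G(x,y)=\sum_{S\subseteq E}(x-1)^{c_G(S)-c(G)}\,(y-1)^{\xi_G(S)}.
\]
Recall that a \emph{$\Z_\ell$-tension} is a map $t:E\to\Z_\ell$ of the form
$t(uv)=p(u)-p(v)$ for some $p:V\to\Z_\ell$. Their result, which is implicit in
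work of Reiner \cite{Reiner}, needs only Proposition~\ref{prop:subsets}. The
change of variables below is the one in \cite[App.~B]{BS}, and a direct count
replaces the recursion that follows it there.

\begin{thm}[Breuer--Sanyal \cite{BS}]
For positive integers $k$ and $\ell$, there are exactly $t_G(1+\ell,1+k)$ ways
to choose a $\Z_k$-flow $f$ and a $\Z_\ell$-tension $t$ with disjoint supports,
together with a set $\sigma$ of edges on which both vanish.
\end{thm}

\begin{proof}
Replace $\sigma$ by $S=\sigma\cup\supp(f)$. A choice then consists of a set
$S\subseteq E$, a flow with support contained in $S$, and a tension that
vanishes on $S$. There are $k^{\xi_G(S)}$ such flows. The tensions come from the
$\ell^{c_G(S)}$ maps $p$ that are constant on the components of $(V,S)$, and each
tension comes from $\ell^{c(G)}$ of them. Summing
$\ell^{c_G(S)-c(G)}k^{\xi_G(S)}$ over $S$ gives $t_G(1+\ell,1+k)$.
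\end{proof}

\end{document}
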